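# Optimal monotonicity formulae and vanishing theorems on Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a Kähler manifold of complex dimension $m$ with a pole, whose radial curvature is bounded above by that of a model surface. We prove that the energy of a $J$-invariant bundle-valued $p$-form satisfying the conservation law, divided by the $|m-p|$-th power of the area of the model disc, is nondecreasing in the radius. This removes the lower curvature bounds and the pinching conditions from the formulae of Dong and Lin, and covers every degree $p\neq m$. The growth orders obtained are optimal for Cartan–Hadamard manifolds and for both of their curvature decay conditions, where they also hold for harmonic forms without $J$-invariance. For negative curvature we prove a sharp comparison with complex hyperbolic space, and show that it fails under a sectional curvature bound alone. Applications to volumes, Ricci flatness and a Bernstein type problem are given.

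## 1. Introduction

The stress-energy tensor was defined for maps by Baird and Eells [1] and for bundle-valued forms by Sealey [15]. When it is divergence free, pairing it with a vector field gives an integral identity, and a good choice of the field gives a monotonicity formula. Dong and Wei [9] developed this method for distance functions. Takegoshi [16] and Dong [7] used exhaustion functions to study harmonic maps from Kähler manifolds.

Dong and Lin [8] treated $J$-invariant $p$-forms on a Kähler manifold $M^m$. Their main Kähler result [8, Theorem 3.4] requires an exhaustion function whose complex Hessian has eigenvalues $\epsilon_1\le\dots\le\epsilon_m$ with $\inf(\sum\epsilon_i-p\epsilon_m)>0$. For $p=1$ the largest eigenvalue cancels, as in [7]. For $p\ge2$ it has to be controlled, so the radial curvature $K_r$ must be pinched by an amount depending on $p$ and $m$ [8, Theorem 3.7]. The later formulae of Li [14] and Wei [17], and the Price inequalities of Di Cerbo and Stern [5], also use two-sided curvature bounds. Complex hyperbolic space itself was considered by Cai [2].

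In another line of work, Gromov [11] showed that a bounded primitive of the Kähler form forces $L^2$ harmonic forms of degree $p\ne m$ to vanish. Cao–Xavier [4] and Jost–Zuo [13] allowed primitives of linear growth, and Huang [12] applied the idea to Yang–Mills connections of finite energy. We borrow the use of such primitives, and their construction by radial integration, from [4, 11, 13].

In this paper we pair the stress-energy tensor with the vector field symplectically dual to a primitive of the Kähler form. For a $J$-invariant form the interior term is then an exact multiple of the energy density, so no Hessian has to be bounded from above. Suppose $K_r\le\kappa(r)$, and let $V(\rho)$ be the area of the disc of radius $\rho$ in the model surface of curvature $\kappa$. Our main result (Theorem 3.2) is that
$$V(\rho)^{-|m-p|}\int_{B(\rho)}|\omega|^2dv\quad\text{is nondecreasing.}$$

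For instance, let $-a^2/(1+r^2)\le K_r\le b^2/(1+r^2)$ with $b^2<1/4$, and put $c=(1+\sqrt{1-4b^2})/2$. The growth order in [8] is $1+(2m-1)c-p(1+\sqrt{1+4a^2})$, provided this number is positive. We obtain $|m-p|(1+c)$ without the lower bound, and this order is optimal for all $a,b,m,p$ (Example 4.1). We also give a version for exhaustion functions (Theorem 3.4). The $J$-invariance cannot be dropped in general (Example 4.4), but for $\kappa\ge0$ the optimal growth estimate holds for all harmonic forms (Theorem 3.5).

If $K_r\le-\beta^2$, the energy grows exponentially, and one might expect complex hyperbolic space to be extremal. It is extremal if the curvatures are compared plane by plane (Theorem 3.3). It is not extremal under the bound $K\le-\beta^2$ alone: in degrees $m\pm1$ the formula of Theorem 3.2 is then best possible (Example 4.3). For $|m-p|\ge2$ we improve the exponential rate under this bound, but we do not determine its optimal value.

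The last section gives applications to volumes, to metrics of constant scalar curvature and to minimal real Kähler submanifolds.

## 2. Stress-energy tensors and primitives of the Kähler form

Let $(M^m,g,J)$ be a connected complete Kähler manifold of complex dimension $m$, with Kähler form $\Omega=g(J\cdot,\cdot)$. Let $A^p(\xi)$ be the space of smooth $p$-forms with values in a Riemannian vector bundle $\xi$. Throughout,
$$k=|m-p|.$$
The stress-energy tensor of $\omega\in A^p(\xi)$ is
$$S_\omega=\tfrac12|\omega|^2g-\omega\odot\omega,\qquad(\omega\odot\omega)(X,Y)=\langle i_X\omega,i_Y\omega\rangle .$$
We say that $\omega$ satisfies the *conservation law* if $\operatorname{div}S_\omega=0$. This holds whenever $\omega$ is closed and coclosed for a metric connection [8, (2.3)]. As in [8], $\omega$ is *$J$-invariant* if $S_\omega(J\cdot,J\cdot)=S_\omega$. A complex form of pure type, regarded as $\mathbb R^2$-valued, is $J$-invariant, because $|i_{JX}\omega|=|i_X\omega|$.

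Since $|i_X\omega|^2+|X^\flat\wedge\omega|^2=|X|^2|\omega|^2$, we have
$$2S_\omega(X,X)=|X^\flat\wedge\omega|^2-|i_X\omega|^2 .$$
Thus $S_{*\omega}=-S_\omega$ for the Hodge star, and **we may assume $p\le m$ in all proofs and examples**. Moreover $\operatorname{tr}S_\omega=(m-p)|\omega|^2$. So if $\omega$ is $J$-invariant, then $2S_\omega$ has an orthonormal eigenbasis $\{e_i,Je_i\}_{i=1}^m$ with eigenvalues $s_i|\omega|^2$, where
$$|s_i|\le1,\qquad\sum_is_i=m-p.\tag{2.1}$$
For a real $2$-form $\alpha$ put
$$P_\omega(\alpha)=\langle S_\omega,\alpha(\cdot,J\cdot)\rangle=|\omega|^2\sum_is_i\,\alpha(e_i,Je_i).$$
In particular
$$P_\omega(\Omega)=(m-p)|\omega|^2.\tag{2.2}$$

**Lemma 2.1.** *Let $\omega$ be $J$-invariant, let $\eta$ be a $1$-form, and define $X$ by $\eta=g(JX,\cdot)$. Then $2\langle S_\omega,\nabla X^\flat\rangle=P_\omega(d\eta)$.*

*Proof.* As $J$ is parallel,
$$d\eta(e_i,Je_i)=g(\nabla_{e_i}X,e_i)+g(\nabla_{Je_i}X,Je_i).\tag{2.3}$$
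Multiply by $s_i|\omega|^2$ and sum. ∎

Fix $x_0\in M$, with distance function $r$ and balls $B(\rho)$. Let $R\le\infty$ be at most the injectivity radius at $x_0$; for a pole we take $R=\infty$. Given a continuous function $\kappa$, define $f$ and $V$ by
$$f''+\kappa f=0,\quad f(0)=0,\quad f'(0)=1,\qquad V(\rho)=2\pi\int_0^\rho f .$$
Our curvature hypothesis is
$$K_r\le\kappa(r)\ \text{ on }B(R),\qquad f>0\ \text{ on }(0,R).\tag{2.4}$$
By the Hessian comparison theorem [10], it implies $\operatorname{Hess}r\ge(f'/f)(g-dr\otimes dr)$. Hence a normal Jacobi field $Y$ along a unit speed radial geodesic $\gamma$, with $Y(0)=0$, satisfies
$$|Y(s)|\le\frac{f(s)}{f(r)}|Y(r)|,\qquad 0<s\le r<R.\tag{2.5}$$

**Lemma 2.2** (cf. [4, 11]). *Under (2.4) there is a smooth $1$-form $\eta$ on $B(R)$ with $d\eta=\Omega$ and $|\eta|\le V(r)/V'(r)$.*

*Proof.* Take the primitive given by the Poincaré lemma in normal coordinates. It satisfies $\eta(\partial_r)=0$ and, for $Y$ as above,
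$$\eta(Y(r))=\int_0^rg(J\gamma'(s),Y(s))\,ds.\tag{2.6}$$
Now apply (2.5). ∎

**Lemma 2.3.** *Suppose that $x_0$ is a pole and that, for some $\beta>0$ and all unit vectors $v\perp\partial_r$,*
$$K(\partial_r,v)\le-\beta^2\big(1+3g(v,J\partial_r)^2\big).\tag{2.7}$$
*Then the primitive (2.6) satisfies $|\eta|\le\tanh(\beta r)/(2\beta)$.*

Equality holds in (2.7) on the complex hyperbolic space of holomorphic curvature $-4\beta^2$.

*Proof.* Scale so that $\beta=1$. For $v=Y(r)$, the index form and (2.7) give
$$\operatorname{Hess}r(v,v)\ge\int_0^r\big(|Y'|^2+|Y|^2+3g(Y,J\gamma')^2\big)ds.$$
Expand $Y$ in a parallel orthonormal frame containing $J\gamma'$, and use $\int_0^r(y'^2+a^2y^2)\ge a\coth(ar)\,y(r)^2$ for $y(0)=0$. Since $2\coth2r=\coth r+\tanh r$, we get
$$\operatorname{Hess}r(v,v)\ge\coth r\,|v|^2+\tanh r\,g(v,J\gamma')^2 .$$

Let $Z=\eta^\sharp$. Differentiating (2.6) gives $Z'+(\operatorname{Hess}r)Z=J\gamma'$. Put $u=\frac12\tanh r$. At a point where $|Z|>u$, set $t=g(Z,J\gamma')/|Z|\in[-1,1]$. Then
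$$|Z|'\le t-u(\coth r+t^2\tanh r)=t-\tfrac12-\tfrac12t^2\tanh^2r\le\tfrac12-\tfrac12\tanh^2r=u'.$$
As $|Z|=u=0$ at $r=0$, it follows that $|Z|\le u$ everywhere. ∎

For the next lemma, put $\ell=m$ if $p$ is even and $\ell=m-1$ if $p$ is odd.

**Lemma 2.4.** *Suppose that $x_0$ is a pole, $K_r\le-1$ and $p<m$. For each $t\in[0,1)$ there is a smooth $1$-form $\eta_t$ such that*
$$|\eta_t|\le(1-t)\tanh r,\qquad P_\omega(d\eta_t)\ge\big(k-t-(\ell-1)t^2\big)|\omega|^2$$
*for all $J$-invariant $p$-forms $\omega$.*

*Proof.* Define $\sigma(r)$ by $\sinh\sigma=t\sinh r$. Then $t\cosh r\le\cosh\sigma\le\cosh r$, so $t\le\sigma'\le1$. Since $\sigma$ is smooth and odd, the formula $\phi(\gamma(r))=\gamma(\sigma(r))$ defines a smooth map of $M$. Put $\eta_t=\eta-\phi^*\eta$. It is given by (2.6) with the integral taken over $[\sigma,r]$, so
$$|\eta_t|\le\frac{\cosh r-\cosh\sigma}{\sinh r}=\frac{(1-t^2)\sinh r}{\cosh r+\cosh\sigma}\le(1-t)\tanh r.$$

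By (2.5), $d\phi=L+(\sigma'-t)\,dr\otimes\partial_r$, where $L$ has operator norm at most $t$. Hence $\phi^*\Omega=L^*\Omega+dr\wedge\zeta$ with $|\zeta|\le t(1-t)$.

If exactly $j$ of the $s_i$ are negative, (2.1) gives
$$\sum|s_i|\le\min\{k+2j,\ 2(m-j)-k\}=m-|p-2j|\le\ell.$$
Thus $P_\omega(L^*\Omega)\le\ell t^2|\omega|^2$. The Cauchy–Schwarz inequality gives $\sum_i|(dr\wedge\zeta)(e_i,Je_i)|\le|\zeta|$. Therefore $P_\omega(\phi^*\Omega)\le(t+(\ell-1)t^2)|\omega|^2$. Since $d\eta_t=\Omega-\phi^*\Omega$, the lemma follows from (2.2). ∎

## 3. Monotonicity formulae and vanishing theorems

**Theorem 3.1.** *Let $\Phi\ge0$ be a locally Lipschitz function on $M$ whose sublevel sets $B_\Phi(t)=\{\Phi<t\}$ are relatively compact. Let $\omega\in A^p(\xi)$ be $J$-invariant and satisfy the conservation law. Suppose that a smooth $1$-form $\eta$ on $B_\Phi(R)$ satisfies*
$$P_\omega(d\eta)\ge\mu|\omega|^2,\qquad|\eta|\,|\nabla\Phi|\le u(\Phi)\quad\text{a.e. on }\{0<\Phi<R\}\text{ for the latter},$$
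*where $\mu>0$ is a constant and $u$ is continuous and positive on $(0,R)$. Then, for $0<\rho_1\le\rho_2<R$,*
$$\int_{B_\Phi(\rho_2)}|\omega|^2dv\ge\exp\Big(\mu\int_{\rho_1}^{\rho_2}\frac{dt}{u(t)}\Big)\int_{B_\Phi(\rho_1)}|\omega|^2dv .$$

*Proof.* Let $I(t)=\int_{B_\Phi(t)}|\omega|^2dv$, and let $X$ be as in Lemma 2.1. Take $\chi=\min\{1,(t+\varepsilon-\Phi)_+/\varepsilon\}$, where $0<t<t+\varepsilon<R$. Integrating $\operatorname{div}(\chi\,i_XS_\omega)$, and using Lemma 2.1 and $|s_i|\le1$, we obtain
$$\mu I(t)\le\int\chi P_\omega(d\eta)\,dv=-2\int S_\omega(X,\nabla\chi)\,dv\le\max_{[t,t+\varepsilon]}u\cdot\frac{I(t+\varepsilon)-I(t)}\varepsilon .$$
Hence $\mu I\le uI'$ almost everywhere. We may assume $I(\rho_1)>0$. Since $\log I$ is nondecreasing, $\log I(\rho_2)-\log I(\rho_1)\ge\int_{\rho_1}^{\rho_2}I'/I$. ∎

**Remark 3.1.** For $X=\frac12\nabla\Phi^2$, (2.1) and (2.3) give $P_\omega(d\eta)\ge(\sum\epsilon_i-p\epsilon_m)|\omega|^2$. So Theorem 3.1 contains [8, Theorem 3.4].

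From now on write $\mathcal E_\omega(\rho)=\int_{B(\rho)}|\omega|^2dv$.

**Theorem 3.2.** *Let $M^m$ be a Kähler manifold satisfying (2.4). If $\omega\in A^p(\xi)$ is $J$-invariant and satisfies the conservation law, then*
$$\frac{\mathcal E_\omega(\rho_1)}{V(\rho_1)^{|m-p|}}\le\frac{\mathcal E_\omega(\rho_2)}{V(\rho_2)^{|m-p|}}\qquad\text{for }0<\rho_1\le\rho_2<R.\tag{3.1}$$

*Proof.* The case $p=m$ is trivial. For $p<m$, apply Theorem 3.1 with $\Phi=r$ and the form of Lemma 2.2. By (2.2) we may take $\mu=k$ and $u=V/V'$. ∎

**Theorem 3.3.** *Let $x_0$ be a pole, let $p\ne m$, and let $\omega\in A^p(\xi)$ be $J$-invariant and satisfy the conservation law.*

*(a) If (2.7) holds, then $\mathcal E_\omega(\rho)/\sinh^{2k}(\beta\rho)$ is nondecreasing.*

*(b) If $K_r\le-\beta^2$ with $\beta>0$, then $\mathcal E_\omega(\rho)/\sinh^h(\beta\rho)$ is nondecreasing, where*
$$h=k+\big(\sqrt{\ell-1}-\sqrt{\ell-k}\big)^2.$$

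*Proof.* Part (a) follows from Theorem 3.1 and Lemma 2.3. For (b), scale so that $\beta=1$. Theorem 3.1 and Lemma 2.4 give the assertion with each positive exponent of the form
$$\frac{k-t-(\ell-1)t^2}{1-t}=2\ell-1-\frac{\ell-k}{1-t}-(\ell-1)(1-t),\qquad0\le t<1.$$
Since $1\le k\le\ell$, the supremum of these exponents is $2\ell-1-2\sqrt{(\ell-1)(\ell-k)}=h$. Monotonicity passes to the limit. ∎

The next result makes no curvature assumption. It involves only the two smallest eigenvalues of the Hessian, whatever the degree.

**Theorem 3.4.** *Let $\Phi$ be as in Theorem 3.1, with $\Psi=\Phi^2$ smooth and $k_2=\sup|\nabla\Phi|^2<\infty$. Suppose that the two smallest eigenvalues of $\operatorname{Hess}\Psi$ satisfy $\lambda_1+\lambda_2\ge k_1>0$. If $\omega\in A^p(\xi)$ is $J$-invariant and satisfies the conservation law, then $\rho^{-\lambda}\int_{B_\Phi(\rho)}|\omega|^2dv$ is nondecreasing for $\lambda=|m-p|\,k_1/(2k_2)$.*

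*Proof.* Let $p<m$. The flow $\phi_t$ of $-\nabla\Psi$ exists for all $t\ge0$ and preserves the field $\nabla\Psi$. By the first variation of area, $|d\phi_t(v\wedge w)|\le e^{-k_1t}|v\wedge w|$. Hence $\eta=\int_0^T\phi_t^*(i_{\nabla\Psi}\Omega)\,dt$ satisfies
$$|\eta|\le|\nabla\Psi|/k_1,\qquad d\eta=\Omega-\phi_T^*\Omega,\qquad P_\omega(d\eta)\ge(k-me^{-k_1T})|\omega|^2.$$
Apply Theorem 3.1 with $u(t)=2k_2t/k_1$, and let $T\to\infty$. ∎

We now specialize to the three upper bounds considered in [8].

**Corollary 3.1.** *Let $x_0$ be a pole and $p\ne m$. Assume one of the following conditions, and define $W$ accordingly.*

*(i) $K_r\le-\beta^2$ with $\beta>0$, and $W(\rho)=e^{h\beta\rho}$.*

*(ii) $K_r\le B/(1+r^2)^{1+\epsilon}$ with $0\le B<2\epsilon$, and $W(\rho)=\rho^{2k}$.*

*(iii) $K_r\le b^2/(1+r^2)$ with $b^2\le\frac14$. If $b^2<\frac14$, then $W(\rho)=\rho^{k(1+c)}$ with $c=\frac12(1+\sqrt{1-4b^2})$. If $b^2=\frac14$, then $W(\rho)=(\rho^{3/2}\log\rho)^k$.*

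*If $\omega\in A^p(\xi)$ is $J$-invariant, satisfies the conservation law, and $\liminf_{\rho\to\infty}\mathcal E_\omega(\rho)/W(\rho)=0$, then $\omega=0$.*

*Proof.* Case (i) follows from Theorem 3.3(b). In the other cases we check that $f>0$ and $V^k\asymp W$, and apply Theorem 3.2.

In case (ii), as long as $f>0$ we have $f\le r$ and $f'\ge1-\int_0^\infty s\kappa(s)\,ds=1-B/(2\epsilon)$. So $f>0$ everywhere and $V\asymp\rho^2$.

In case (iii) we may assume $b\ne0$. The function $y=r^c$ solves $y''+b^2r^{-2}y=0$. The Wronskian $f'y-fy'$ vanishes at $0$ and is strictly increasing while $f>0$. So $f>0$ everywhere, and $(f/r^c)'\ge Cr^{-2c}$ for $r\ge1$, with $C>0$. The equation for $f$ has a regular singular point at infinity, with growth exponents $c$ and $1-c$. Hence $f\asymp r^c$ if $b^2<\frac14$, and $f\asymp r^{1/2}\log r$ if $b^2=\frac14$. ∎

**Remark 3.2.** In the three cases we have $rf'/f\ge c$, with $c=1$, $c=1-B/(2\epsilon)$ and $c=\frac12(1+\sqrt{1-4b^2})$ respectively. So $V/\rho^{1+c}$ is nondecreasing. The hypotheses of [8, Theorem 3.7] force $p<m$, and the growth order there is at most
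$$1+(2m-1)c-2p=k(1+c)-(m+p-1)(1-c).$$
Thus (3.1) implies all three cases of that theorem.

For harmonic forms we need neither $J$-invariance nor closedness.

**Theorem 3.5.** *Assume (2.4) with $R=\infty$ and $\kappa\ge0$. Every nonzero $p$-form $\omega$ on $M$ with $(d\delta+\delta d)\omega=0$ satisfies*
$$\liminf_{\rho\to\infty}\ \mathcal E_\omega(\rho)/V(\rho)^{|m-p|}>0.$$
*In particular, on a Kähler Cartan–Hadamard manifold, a harmonic $p$-form with $\mathcal E_\omega(\rho)=o(\rho^{2|m-p|})$ vanishes.*

*Proof.* The Laplacian preserves types, so we may assume that $\omega$ is complex of pure type. By the Kähler identities, the operators $\partial,\bar\partial,\partial^*,\bar\partial^*$ preserve the space of harmonic forms. On this space they anticommute and have square zero.

Choose a composition of them of maximal length $j\le4$ whose value $\omega'$ on $\omega$ is nonzero. All four operators annihilate $\omega'$. So $\omega'$ is closed, coclosed and of pure type, and its degree $p'$ satisfies $|m-p'|\ge k-j$.

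For a harmonic form $\alpha$ and a compactly supported Lipschitz function $\chi$, integration by parts gives
$$\int\big(|d(\chi\alpha)|^2+|\delta(\chi\alpha)|^2\big)dv=\int|\nabla\chi|^2|\alpha|^2dv .$$
Thus $\mathcal E_{D\alpha}(\rho)\le\rho^{-2}\mathcal E_\alpha(2\rho)$ when $\alpha$ has pure type and $D$ is one of the four operators.

Since $f$ is positive and concave, we have $V\to\infty$, $V(\rho)\le\pi\rho^2$ and $V(2\rho)\le4V(\rho)$. Applying Theorem 3.2 to $\omega'$, we get, for large $\rho$ and positive constants $C_1,C_2$,
$$\mathcal E_\omega(2^j\rho)\ge\rho^{2j}\mathcal E_{\omega'}(\rho)\ge C_1\rho^{2j}V(\rho)^{k-j}\ge C_2V(2^j\rho)^k.\qquad∎$$

## 4. Optimality of the formulae

The first three examples use one construction. Let $w:M\to\mathbb C^p$ be a holomorphic submersion and let $\chi$ be a smooth real function on $\mathbb C^p$. Put
$$\omega_\chi=\chi(w)\,dw_1\wedge\dots\wedge dw_p .$$
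The holomorphic form $\omega_1$ is closed and coclosed, and $S_{\omega_1}$ is $\frac12|\omega_1|^2$ times the orthogonal projection onto $\ker dw$. The gradient of $\chi(w)$ is orthogonal to $\ker dw$. Hence $\omega_\chi$ satisfies the conservation law, and it is $J$-invariant. By the coarea formula,
$$\mathcal E_{\omega_\chi}(\rho)=2^p\int_{\mathbb C^p}\chi(y)^2\operatorname{Vol}\big(B(\rho)\cap w^{-1}(y)\big)\,dy.\tag{4.1}$$

**Example 4.1.** Let $\kappa$ be smooth and even, with $r^2\kappa(r)$ nondecreasing and $f>0$ on $(0,\infty)$. This includes $\kappa=0$ and $\kappa=b^2/(1+r^2)$ for $b^2\le\frac14$. Let $\Sigma$ be the plane with metric $dr^2+f^2d\vartheta^2$. Take $M=\mathbb C^p\times\Sigma^{m-p}$, with pole at the origin, and let $w$ be the first projection.

Along a radial geodesic with speeds $a_j\le1$ in the factors $\Sigma$, the Jacobi operator has eigenvalues $0$ and $a_j^2\kappa(a_jr)$. Hence $0\le K_r\le\kappa(r)$. For compactly supported $\chi\ne0$, (4.1) gives
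$$\mathcal E_{\omega_\chi}(\rho)\le CV(\rho)^{m-p}.$$
So the growth conditions in Corollary 3.1(ii) and (iii) are optimal in all dimensions and degrees; for (ii), take $\kappa=0$. They remain optimal if any of the lower curvature bounds of [8] for these two cases is added.

Now replace $\mathbb C^p$ by the polydisc with its Poincaré metric, and take $\chi=1$. We still have $K_r\le\kappa(r)$ and the same energy bound, and $\omega_1$ is harmonic. So Theorem 3.5 is optimal for these $\kappa$ as well.

**Example 4.2.** Let $M$ be the unit ball with holomorphic curvature $-4\beta^2$, and let $w=(z_1,\dots,z_p)$. The fibres are totally geodesic complex hyperbolic spaces of dimension $k$. Each meets $B(\rho)$ in a subset of one of its own balls of radius $\rho$. By (4.1), $\mathcal E_{\omega_1}(\rho)\le C\sinh^{2k}(\beta\rho)$. So Theorem 3.3(a) is optimal.

**Example 4.3.** *For $m\ge2$ and $0<\varepsilon\le3$ there is a complete simply connected Kähler manifold $M^m$ with sectional curvature $K\le-1$ that contains a totally geodesic complex curve of curvature $-1-\varepsilon$.*

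We use Calabi's ansatz [3]. Put $\lambda=1+\varepsilon$ and $q=4/\lambda$. Choose $n>0$ with $n\varepsilon\ge\frac94+5\sqrt n$, and put $N=n+1$. On
$$M=\{(z,w)\in\mathbb C\times\mathbb C^{m-1}:|z|<1,\ |w|^2<(1-|z|^2)^q\}$$
take the metric $\sum\Psi_{i\bar j}\,dz^id\bar z^j$ with potential
$$\Psi=\psi+F(|w|^2e^\psi),\qquad\psi=-q\log(1-|z|^2),\qquad F(t)=-N^{-1}\log(1-t).$$
It is invariant under $(z,w)\mapsto(\gamma(z),\gamma'(z)^{q/2}w)$ for every automorphism $\gamma$ of the disc. So it suffices to compute at $z=0$. With $\zeta=\sqrt q\,z$, $t=|w|^2$ and $\mu=tF'(t)$, we have
$$\Psi=F(t)+(1+\mu)|\zeta|^2+\Big(\frac\lambda8(1+\mu)+\frac{\mu+N\mu^2}2\Big)|\zeta|^4+O(|\zeta|^6).\tag{4.2}$$
Thus the metric is positive definite. The functions $\operatorname{artanh}|z|$ and $\operatorname{artanh}(|w|e^{\psi/2})$ are Lipschitz and have proper sum, so the metric is complete. The domain $M$ is star-shaped. The curve $\{w=0\}$ is totally geodesic and has curvature $-\lambda$.

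It remains to prove $K\le-1$. At $z=0$ write $g=g_b+g_f$ for the parts in the $\zeta$ and $w$ directions. Let $g_1$ be the part of $g_f$ on a complex line containing $w$, and put $\tau=\mu/(1+\mu)\in[0,1)$. The holomorphic sectional curvature is the quartic form with coefficients $-2(\Psi_{i\bar jk\bar l}-\Psi^{a\bar b}\Psi_{ik\bar b}\Psi_{a\bar j\bar l})$. By (4.2) it equals
$$-\big(A\,g_b^2+8\,g_b\,(g_f+Q)+4N\,g_f^2\big).$$
Here $g_f+Q$ is the complex Hessian of $\log(1+\mu)$ in $w$, and
$$Q=n\tau\big(g_f+(1-\tau)g_1\big),\qquad A=\lambda(1-\tau)+4\tau+4n\tau^2\ge1+\varepsilon+4n\tau^2.$$

Fix orthonormal vectors $X,Y$. Let $\Omega_b,\Omega_f,\Omega_1,\Omega_Q$ be the values of $g_b,g_f,g_1,Q$ on $(JX,Y)$. Put $a=|X_f\wedge Y_f|$ and
$$\Lambda(Q)=g_b(X,X)Q(Y,Y)+g_b(Y,Y)Q(X,X)-2g_b(X,Y)Q(X,Y).$$
Then $1=\Omega_b^2+a^2+\Lambda(g_f)$. A Kähler curvature tensor is determined by its holomorphic sectional curvature. Polarizing the formula for constant holomorphic curvature therefore gives
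$$-K(X,Y)=A\Omega_b^2+\Lambda(g_f+Q)+6\Omega_b(\Omega_f+\Omega_Q)+N(a^2+3\Omega_f^2).$$
Regard $X_b,Y_b$ as complex numbers. Evaluating the nonnegative form $Q$ on $X_bY_f-Y_bX_f$ and on $\bar X_bY_f-\bar Y_bX_f$ shows that $\Lambda(Q)\ge2|\Omega_b\Omega_Q|$. With $G=a^2+3\Omega_f^2$ we obtain
$$-K(X,Y)-1\ge(\varepsilon+4n\tau^2)\Omega_b^2+2\Omega_b(3\Omega_f+2\Omega_Q)+nG.\tag{4.3}$$

Both $\Omega_f$ and $2\Omega_1-\Omega_f$ are values of Kähler forms of orthogonal complex structures on the fibre. So $|\Omega_f|\le a$ and $2|\Omega_1|\le a+|\Omega_f|$. It follows that
$$|3\Omega_f+2\Omega_Q|\le3|\Omega_f|+n\tau\big(1-\tfrac\tau3\big)(a+3|\Omega_f|)\le D\sqrt G,\qquad D=\tfrac32+2n\tau\big(1-\tfrac\tau3\big).$$
Finally,
$$D^2-4n^2\tau^2\le\tfrac94+6n\tau-\tfrac43n^2\tau^3\le\tfrac94+\sqrt{24n}\le n\varepsilon .$$
So the right side of (4.3) is nonnegative, and $K\le-1$.

Now take $x_0=0$ and $p=m-1$, and let $\chi^2$ concentrate at $0$ in (4.1). The ratio $\mathcal E_{\omega_\chi}(\rho_2)/\mathcal E_{\omega_\chi}(\rho_1)$ tends to
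$$\sinh^2(\sqrt\lambda\rho_2/2)\big/\sinh^2(\sqrt\lambda\rho_1/2).$$
For $\kappa=-1$ we have $V=4\pi\sinh^2(\rho/2)$. Letting $\varepsilon\to0$, we see that for $|m-p|=1$ the inequality (3.1) is best possible under $K\le-1$, for every pair of radii. In particular, (2.7) cannot be replaced by $K\le-\beta^2$ in Theorem 3.3(a).

**Example 4.4.** *For $m/2<p<m$, the product of $m$ hyperbolic planes carries a nonzero bundle-valued $p$-form of finite energy that satisfies the conservation law.* So $J$-invariance is needed in Theorem 3.2.

Put $\nu=2p/m\in(1,2)$. On the hyperbolic plane let $\theta=g(J\partial_r,\cdot)$. Choose a smooth function $\psi(r)\in[0,\pi/4]$, equal to $\pi/4$ near $0$ and to $0$ for $r\ge1$. Then
$$\sigma=\sin\psi\;dr\otimes\partial_r+\cos\psi\;\theta\otimes J\partial_r$$
is a smooth vector-valued $1$-form of norm one. With $a=1-\nu\sin^2\psi>0$, put
$$T=g-\nu\,\sigma\odot\sigma=a\,dr^2+(2-\nu-a)\theta^2.$$
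The tensor $u(r)T$ is divergence free exactly when $(ua\sinh r)'=u(2-\nu-a)\cosh r$. This equation has a positive solution equal to $1$ near $0$. For $r\ge1$ the solution is $C\sinh^{-\nu}r$, so $u$ is integrable on the plane.

On the product, let $\omega$ be $(u_1\cdots u_m)^{1/2}$ times the direct sum of the forms $\sigma_{i_1}\wedge\dots\wedge\sigma_{i_p}$, $i_1<\dots<i_p$, each with values in the corresponding tensor product. Then
$$|\omega|^2=\binom mp u_1\cdots u_m,\qquad 2S_\omega=\binom mp u_1\cdots u_m\sum_iT_i .$$
So $\omega$ has finite energy and $\operatorname{div}S_\omega=0$.

## 5. Some geometric applications

We begin with volumes.

**Corollary 5.1.** *Under (2.4), $\operatorname{Vol}B(\rho)/V(\rho)^m$ is nondecreasing on $(0,R)$, and $\operatorname{Vol}B(\rho)\ge V(\rho)^m/m!$.*

*Proof.* Take $\omega=1$ in Theorem 3.2. The ratio tends to $1/m!$ as $\rho\to0$. ∎

Equality holds for $\mathbb C^m$ with $\kappa=0$. It also holds for $\mathbb{CP}^m$ of holomorphic curvature $4$, with $\kappa=4$ and $V=\pi\sin^2\rho$.

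**Corollary 5.2.** *Let $M^m$, $m\ge3$, have constant scalar curvature and satisfy (2.4) with $R=\infty$. If*
$$\liminf_{\rho\to\infty}V(\rho)^{2-m}\int_{B(\rho)}|\mathrm{Ric}|^2dv=0,$$
*then $M$ is Ricci flat. If in addition $K_r$ does not change sign, then $M$ is holomorphically isometric to $\mathbb C^m$.*

*Proof.* The Ricci form is closed and of type $(1,1)$. It is coclosed because the scalar curvature is constant. So it vanishes by Theorem 3.2. If $K_r$ has one sign, then $\mathrm{Ric}(\partial_r,\partial_r)=0$ forces $K_r=0$. Hence $\exp_{x_0}$ is an isometry, and it is holomorphic because $J$ is parallel. ∎

The same argument shows that a Yang–Mills connection with curvature of type $(1,1)$ is flat under the corresponding growth condition, with no assumption on the scalar curvature.

Finally, we remove the pointwise decay hypothesis from [8, Theorem 5.3] and replace finite energy by the optimal growth condition. The immersion need not be proper.

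**Corollary 5.3.** *Let $x:M^m\to\mathbb R^N$, $m\ge2$, be a complete minimal real Kähler submanifold with second fundamental form $A$. Then $\rho^{2-2m}\int_{B(\rho)}|A|^2dv$ is nondecreasing, where $B(\rho)$ is the intrinsic ball. In particular, if $\int_{B(\rho)}|A|^2dv=o(\rho^{2m-2})$, then $M$ is an affine $2m$-plane.*

*Proof.* A minimal real Kähler submanifold satisfies $A(JY,Z)=A(Y,JZ)$ [6]. So $A$, viewed as a $1$-form with values in $\operatorname{Hom}(TM,T^\perp M)$, is $J$-invariant. By the Codazzi equation and minimality, it is closed and coclosed.

Assume $x(x_0)=0$, and take $X=\frac12\nabla|x|^2$, so that $|X|\le r$. For $\eta=g(JX,\cdot)$, (2.3) gives
$$d\eta(e_i,Je_i)=2+\langle A(e_i,e_i)+A(Je_i,Je_i),x\rangle=2.$$
Apply Theorem 3.1 with $\Phi=r$, $\mu=2(m-1)$ and $u(t)=t$. ∎

The product of a catenoid with $\mathbb C^{m-1}$ shows that $o$ cannot be replaced by $O$.

## References

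[1] P. Baird, J. Eells, A conservation law for harmonic maps, *Geometry Symposium, Utrecht 1980*, Lecture Notes in Math. 894, Springer, 1–25.

[2] K. Cai, An application of stress energy tensor to the vanishing theorem of differential forms, Internat. J. Math. Math. Sci. 11 (1988), 675–682.

[3] E. Calabi, Métriques kählériennes et fibrés holomorphes, Ann. Sci. École Norm. Sup. 12 (1979), 269–294.

[4] J. Cao, F. Xavier, Kähler parabolicity and the Euler number of compact manifolds of non-positive sectional curvature, Math. Ann. 319 (2001), 483–491.

[5] L. F. Di Cerbo, M. Stern, Price inequalities and Betti number growth on manifolds without conjugate points, arXiv:1704.06354.

[6] M. Dajczer, L. Rodríguez, Rigidity of real Kaehler submanifolds, Duke Math. J. 53 (1986), 211–220.

[7] Y. X. Dong, Monotonicity formulae and holomorphicity of harmonic maps between Kähler manifolds, arXiv:1011.6016.

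[8] Y. X. Dong, H. Z. Lin, Monotonicity formulae, vanishing theorems and some geometric applications, arXiv:1203.5411.

[9] Y. X. Dong, S. W. Wei, On vanishing theorems for vector bundle valued $p$-forms and their applications, Comm. Math. Phys. 304 (2011), 329–368.

[10] R. E. Greene, H. Wu, *Function theory on manifolds which possess a pole*, Lecture Notes in Math. 699, Springer, 1979.

[11] M. Gromov, Kähler hyperbolicity and $L_2$-Hodge theory, J. Differential Geom. 33 (1991), 263–292.

[12] T. Huang, $L^2$ vanishing theorem on some Kähler manifolds, arXiv:1811.10772.

[13] J. Jost, K. Zuo, Vanishing theorems for $L^2$-cohomology on infinite coverings of compact Kähler manifolds and applications in algebraic geometry, Comm. Anal. Geom. 8 (2000), 1–30.

[14] J. Li, Monotonicity formulae and vanishing theorems, Pacific J. Math. 281 (2016), no. 1, doi:10.2140/pjm.2016.281.125.

[15] H. C. J. Sealey, The stress-energy tensor and vanishing of $L^2$ harmonic forms, preprint.

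[16] K. Takegoshi, Energy estimates and Liouville theorems for harmonic maps, Ann. Sci. École Norm. Sup. 23 (1990), 563–592.

[17] S. W. Wei, Dualities in comparison theorems and bundle-valued generalized harmonic forms on noncompact manifolds, arXiv:2104.05127.
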